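\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\D{\mathbb{D}}
\def\e{\varepsilon}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\Int{\operatorname{Int}}
\renewcommand{\qedsymbol}{Q.E.D.}

\begin{document}

\title[Levi-flat filling of two-spheres]{Levi-flat filling of two-spheres
with hyperbolic points: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Abstract. We give a short proof of the theorem of Gaussier and Sukhov on
filling a two-sphere with elliptic and hyperbolic points in the Levi convex
boundary of a tamed almost complex four-manifold. Two blow-ups turn a
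hyperbolic point into a transverse double point of a totally real surface,
and an explicit holomorphic neck carries the filling through it.

\bigskip
R\'esum\'e. Nous donnons une preuve courte du th\'eor\`eme de Gaussier et
Sukhov sur le remplissage d'une sph\`ere \`a points elliptiques et
hyperboliques. Deux \'eclatements transforment un point hyperbolique en un
point double transverse d'une surface totalement r\'eelle, et un col
holomorphe explicite permet de le franchir.

\section{Introduction}

The purpose of this paper is to give a simpler proof of the following theorem
of H.~Gaussier and A.~Sukhov \cite{GS2}.

\begin{theorem}\label{main}
Let $M$ be a compact four-manifold with smooth boundary, $J$ an almost complex
structure on $M$ tamed by a symplectic form $\omega$, and
$S\subset\partial M$ an embedded two-sphere. Suppose that
\begin{itemize}
\item[(i)] every $J$-holomorphic sphere in $M$ is constant;
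\item[(ii)] $\partial M$ is Levi convex, and every $J$-holomorphic disc in
$\partial M$ is constant;
\item[(iii)] every complex point of $S$ is elliptic or good hyperbolic, and
$\partial M$ is strictly Levi convex near the hyperbolic ones.
\end{itemize}
Then there is a sphere $S'\subset\partial M$, arbitrarily $C^2$-close to $S$
and equal to $S$ outside arbitrarily small neighborhoods of the hyperbolic
points, which bounds a smooth embedded Levi-flat hypersurface
$\Gamma\subset M$. The leaves of $\Gamma$ are $J$-holomorphic discs with
boundary on $S'$.
\end{theorem}

Neither $M$ nor $J$ is perturbed. The hypersurface is $C^\infty$ up to the
boundary, also at the hyperbolic points and along the leaves through them.
Smoothness at the elliptic points is not claimed in \cite{GS1}, on which
\cite{GS2} relies there. We leave it aside in the main argument and prove it
in the last section.

The proof rests on two observations. First, after two blow-ups a good
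hyperbolic point becomes a transverse double point of a totally real surface.
Gromov's compactness theorem therefore applies, and the Schwarz reflection in
one variable describes the limit discs. Second, two discs which meet at a
hyperbolic point can be joined by the explicit formula \eqref{neck}. This
gives a smooth Levi-flat hypersurface extending past the point, and we take
its trace on $\partial M$ as a piece of the new sphere. The same construction
serves whether discs merge or split.

The results we quote concern only totally real boundary conditions and
elliptic points. They are stated in Section 3 and in Theorem \ref{gromov}.
Nothing is quoted from \cite{GS2} or from the work of E.~Bedford and
W.~Klingenberg \cite{BK}. The ideas that we owe to these and other papers are
discussed in the last section.

We regard $M$ as a domain $\{\rho\le0\}$ in a slightly larger tamed almost
complex manifold. We write $S_*$ for the totally real part of $S$ and $\D$ for
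the unit disc.

\section{Good hyperbolic points: resolution by blow-ups}

\subsection{The characteristic flow.}
A {\it Bishop disc} is a continuous map $f:\overline\D\to M$,
$J$-holomorphic in $\D$, with $f(\partial\D)\subset S$. Recall that a
$J$-holomorphic map which is continuous up to a boundary arc, and sends it
into a totally real surface, is smooth up to that arc \cite{ISu}.

\begin{lemma}\label{hopf}
A non-constant Bishop disc $f$ maps $\D$ into $\Int M$. The normal derivative
of $\rho\circ f$ is non-zero at every boundary point near which $f$ is smooth.
\end{lemma}

\begin{proof}
By Levi convexity, the Levi form of $\rho$ on a vector $v$ is at least
$-C|v|(|\rho||v|+|d\rho(v)|+|d\rho(Jv)|)$. Hence $h=\rho\circ f\le0$ satisfies
locally $\Delta h\ge-C'(|h|+|\nabla h|)$. By (ii), $h\not\equiv0$. The strong
maximum principle and the Hopf lemma give the result.
\end{proof}

Fix an area form on $S$, and let $X$ be the vector field on $S$ dual to the
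restriction of $d^c\rho=-d\rho\circ J$. Its zeros are the complex points. The
normal derivative in Lemma \ref{hopf} is the value of $d^c\rho$ on the
velocity of $f|_{\partial\D}$. Thus, {\it in $S_*$ the boundary of a
non-constant Bishop disc is immersed and transverse to $X$}.

\subsection{Local coordinates.}
Near a {\it good} hyperbolic point $p$ the structure $J$ is integrable, and in
suitable holomorphic coordinates $S$ is the quadric $w=|z|^2+\gamma\Re z^2$
with $\gamma>1$. (The definition in \cite{GS2} also puts an arithmetic
condition on $\gamma$, which we do not need.) Define $\beta\in(\pi/4,\pi/2)$
by $\cos2\beta=-1/\gamma$. After multiplying $w$ by a positive constant,
\begin{equation}\label{quadric}
S=\{w=\psi(z)\},\qquad \psi(xe^{i\beta}+ye^{-i\beta})=xy\quad(x,y\in\R).
\end{equation}
The set $\{\psi<0\}$ consists of the two sectors
$\Pi^\pm=\{\beta<\arg(\pm z)<\pi-\beta\}$. Their opening is $\pi/\kappa$ with
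$\kappa>2$.

Since $\rho$ vanishes on $S$, it is a combination of $\psi-\Re w$ and $\Im w$
with smooth coefficients. The first coefficient is positive at $p$, by strict
Levi convexity and because $\Delta\psi>0$. So we may assume that
\begin{equation}\label{rho}
\rho=\psi(z)-\Re w+b(z,w)\Im w .
\end{equation}
On $S$ we get $d^c\rho=d^c\psi-b\,d\psi$. Hence $X$ is $\nabla\psi$ multiplied
by a complex function with non-vanishing real part. It follows that $p$ is a
non-degenerate saddle of $X$, and that $X\psi$ is a non-vanishing multiple of
$|\nabla\psi|^2$. We call $p$ {\it positive} or {\it negative} according to
the sign of $X\psi$. At a negative point $\psi$ decreases along the linearized
flow, so the unstable directions lie in the open sectors $\Pi^\pm$.

In the regions $\{\pm\Im z>0,\ |w|<|z|^2/4\}$ put
$$
a=\frac z2\Bigl(1+\sqrt{1-4w/z^2}\Bigr),\qquad
\zeta=(\pm e^{-i\beta}a)^\kappa ,
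$$
choosing the power so that $a\in\Pi^\pm$ corresponds to $0<\arg\zeta<\pi$.
Then $z=a+w/a$ and $\zeta(\lambda z,\lambda^2w)=\lambda^\kappa\zeta(z,w)$ for
$\lambda>0$. On $S$ the roots of $a^2-za+w$ are $xe^{i\beta}$ and
$ye^{-i\beta}$. So a point lies on $S$ exactly when $w$ is real and
$a\in e^{i\beta}\R\cup e^{-i\beta}\R$. Consequently, where $a$ belongs to a
sector slightly wider than $\Pi^\pm$, the functions $(\zeta,w)$ are
holomorphic coordinates in which
\begin{equation}\label{flat}
S=\{\Im\zeta=\Im w=0\}.
\end{equation}

\subsection{The double blow-up.}
Blow up $p$, and then blow up the origin of the chart $(z,w/z)$. The result
has a chart $(z,\xi)$ with $w=\xi z^2$. Let $\tilde S$ be the closure of the
lift of $S\setminus\{p\}$.

\begin{lemma}\label{blowup}
Over a neighborhood of $p$, the set $\tilde S$ is an immersed totally real
surface contained in this chart. Its only multiple point is a transverse
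double point at $z=\xi=0$.
\end{lemma}

\begin{proof}
Write $z=\varrho e^{i\varphi}$ with $\varrho\in\R$, identifying
$(\varrho,\varphi)$ with $(-\varrho,\varphi+\pi)$, and put
$q=e^{-2i\varphi}$. On $\tilde S$ the function $\xi=\psi(e^{i\varphi})q$ is a
constant multiple of $Q(q)=\gamma q^2+2q+\gamma$. Since $Q'\ne0$ on the unit
circle, the derivatives of $(z,\xi)$ in $\varrho$ and $\varphi$ are
independent over $\C$. Two distinct points of the circle have the same image
under $Q$ only if their sum is $-2/\gamma$. They are then the zeros
$e^{\pm2i\beta}$ of $Q$. The corresponding tangent planes
$e^{\pm i\beta}\R\times e^{\mp2i\beta}\R$ are transverse because
$\pi<4\beta<2\pi$.
\end{proof}

\subsection{Corners.}

\begin{lemma}\label{corner}
Let $f$ be a non-constant Bishop disc which lifts to a continuous disc with
boundary on $\tilde S$, and let $f(\sigma_0)=p$. Then $f$ maps a neighborhood
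of $\sigma_0$ in $\overline\D$ bijectively onto a graph
$$
w=F(\zeta),\qquad \Im\zeta\ge0,
$$
in the coordinates of one of the sectors $\Pi^\pm$. Here $F$ is holomorphic
near $0$, real on $\R$, and $F(0)=0$.
\end{lemma}

\begin{proof}
If $\xi(\sigma_0)\ne0$, the lift is smooth near $\sigma_0$ by Lemma
\ref{blowup}. Then $\rho\circ f=O(|z|^2)=O(|\sigma-\sigma_0|^2)$, contrary to
Lemma \ref{hopf}. So $w=o(|z|^2)$ along $f$ as $\sigma\to\sigma_0$.

At interior points $z\ne0$ and $\rho<0$, whence $\psi(z)<o(|z|^2)$. Therefore
$z$ and $a$ stay in an arbitrarily slight widening of one of the sectors
$\Pi^\pm$. The holomorphic function $\zeta\circ f$ is continuous up to
$\partial\D$ near $\sigma_0$, and is real there by \eqref{flat}. It extends by
reflection, and so does $w\circ f$. Inside $\D$ the argument of $\zeta\circ f$
stays close to $[0,\pi]$, so its zero at $\sigma_0$ is simple. We can thus
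take $\zeta$ as the local parameter.
\end{proof}

We say that $f$ has a {\it corner} at $\sigma_0$, occupying the sector in
question. Along a corner $dz/da=1+O(|a|^{\kappa-2})$. Hence a corner is also a
graph over a domain in the $z$-plane, bounded by two $C^1$ arcs tangent at $0$
to the sides of the sector.

\section{Indices and regular discs}

\subsection{The intersection index.}
Fix a vector field $Y$ on $M$, tangent to $\partial M$ and transverse to $S$,
with $dz(Y)=0$ and $\Im dw(Y)=\pm1$ near the good hyperbolic points. For two
relative cycles $C,C'$ of $(M,S)$, let $C\cdot C'$ be the intersection number
of $C$ with a small push-off of $C'$ along $Y$. This is a bilinear form on
$H_2(M,S)$. If the boundaries are disjoint, it is the usual intersection
number. We use positivity of intersections in the following form
\cite{Mc}, \cite[Appendix E]{MS}.

\begin{itemize}
\item[(P)] Two $J$-curves without a common open piece meet at isolated points
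of positive index. Suppose that a $J$-holomorphic map of a Riemann surface,
possibly disconnected, is a locally uniform limit of $J$-holomorphic
embeddings, and that no two disjoint open sets have the same image. Then it is
an injective immersion.
\end{itemize}

In particular, embedded Bishop discs with disjoint boundaries are disjoint if
and only if their intersection index is zero.

\subsection{Discs of Maslov index zero.}
Let $D$ be a smooth embedded $J$-holomorphic disc with boundary on a totally
real surface $R$. By its Maslov index we mean that of the real line bundle
$TR/T\partial D$ in the normal bundle of $D$. If it is zero, there are tubular
coordinates $(\sigma,\eta)\in\overline\D\times\C$ in which
$R=\partial\D\times\R$ and $J$ is standard along $D=\{\eta=0\}$. The graph of
a function $\eta(\sigma)$ is a $J$-curve if and only if $P(\eta)=0$, where $P$
is a nonlinear first order operator with linearization
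$L\eta=\bar\partial\eta+g_1\eta+g_2\bar\eta$ at $0$. The following fact is
classical \cite{Ve,HLS}.

\begin{itemize}
\item[(L)] Such an operator $L$ maps the space of functions in
$C^{k+1,\alpha}(\overline\D)$ with real boundary values onto
$C^{k,\alpha}(\overline\D)$, for $k\ge0$ and $0<\alpha<1$. Its kernel is
spanned by one function, which has no zeros in $\overline\D$.
\end{itemize}

By the implicit function theorem, the discs near $D$ with boundary on $R$ form
a single smooth one-parameter family, whose normal velocity vanishes nowhere.

We call a Bishop disc {\it regular} if it is embedded, has boundary in $S_*$
and has Maslov index zero. Its neighbors in the family are regular and
disjoint from it, so $D\cdot D=0$. Elliptic points provide the first examples
\cite{ST}, \cite[Section 4]{GS1}.

\begin{itemize}
\item[(B)] A punctured neighborhood in $S$ of an elliptic point is foliated by
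the boundaries of a family of regular discs in $M$ which shrink to that point.
\end{itemize}

These boundaries are transverse to $X$. So an elliptic point is a {\it source}
or a {\it sink} of $X$, and has index $1$.

\begin{lemma}\label{touch}
Let $(D_t)_{0\le t\le1}$ be a family of regular discs as above, and let $E$ be
a regular disc with $D_0\cdot E=0$. If $\partial E$ meets $\partial D_1$ but
no $\partial D_t$ with $t<1$, then $E=D_1$.
\end{lemma}

\begin{proof}
By (P), $E$ is disjoint from $D_t$ for $t<1$. Choose tubular coordinates for
$D_1$ in which $D_t=\{\eta=t-1\}$. At a common point the boundaries of $E$ and
$D_1$ are tangent. So the discs are tangent, and both enter $M$
transversally. Thus $E$ is locally the graph of a function $\eta$ on a
half-disc $\{\Im\sigma\ge0\}$, with $\eta(0)=0$, $\eta\ge0$ on the diameter,
and $|\bar\partial\eta|\le C|\eta|$. By reflection and the similarity
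principle \cite{Ve}, either $\eta\equiv0$, or $\eta=c\sigma^m(1+o(1))$ with
$c>0$ and $m\ge2$. In the second case $\eta$ takes small negative values, so
$E$ meets some $D_t$ with $t<1$. Hence $\eta\equiv0$, and $E=D_1$ by unique
continuation.
\end{proof}

\section{Limits of families of discs}

\subsection{Partial fillings.}

\begin{definition}
A {\it partial filling} of $S$ is a compact embedded hypersurface
$\Gamma\subset M$ with corners, smooth off the elliptic points and foliated by
Bishop discs, such that:
\begin{itemize}
\item[(a)] $U=\Gamma\cap\partial M$ is a compact subsurface of $S$ containing
all sources, and $X$ points strictly outward along $\partial U$;
\item[(b)] $\partial\Gamma$ consists of $U$ and of regular discs $D^j$, one
for each circle of $\partial U$.
\end{itemize}
The discs $D^j$ are the {\it fronts} of $\Gamma$.
\end{definition}

Continue each front in the direction of $X$ to a maximal family of regular
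discs $D^j_t$, $0\le t<1$. The backward trajectory of a point of
$\partial D^j_t$ reaches $\partial D^j$, and a trajectory leaves $U$ at most
once. So the circles $\partial D^j_t$ are pairwise disjoint and sweep out
disjoint half-open annuli $A_j$. The curve $c_t=\bigcup_j\partial D^j_t$
bounds a compact region $U_t\supset U$, out of which $X$ points. Hence
\begin{equation}\label{once}
\text{every trajectory of $X$ meets $c_t$ at most once.}
\end{equation}
Intersection indices do not depend on $t$. So by (P) the discs $D^j_t$ with
$t>0$ are disjoint from one another and from $\Gamma$.

\subsection{Convergence.}
We use Gromov's compactness theorem in the version of S.~Ivashkovich and
V.~Shevchishin \cite{IS}; see also \cite{ISu}.

\begin{theorem}\label{gromov}
Let $R$ be a surface with a totally real immersion into an almost complex
four-manifold, whose only multiple points are finitely many transverse double
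points. Let $f_k$ be holomorphic discs of bounded area in a fixed compact set,
whose boundaries lift continuously to a fixed compact subset of $R$. After
reparametrization by diffeomorphisms, a subsequence converges uniformly on
$\overline\D$ to a map $f\circ\varpi$. Here $\varpi$ collapses finitely many
disjoint circles and cross-cuts, producing a tree of discs and spheres, and
$f$ is continuous and holomorphic on each component. Off the collapsed curves
the complex structures converge as well.
\end{theorem}

{\it In the rest of this section we consider only those fronts for which every
complex point of $\overline{A_j}$ is a good hyperbolic point.} Perform the
double blow-up at these points. A blow-up at an integrable point is again
tamed: add to the pull-back of $\omega$ a small multiple of a closed form
which is supported near the exceptional curve, and equals the pull-back of the
Fubini--Study form in a smaller neighborhood of it. Let $\tilde\omega$ be the
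resulting form. The discs $D^j_t$ avoid the centers of the blow-ups, and by
Stokes' formula
$$
\int_{D^j_t}\tilde\omega\le\int_{D^j}\tilde\omega+\int_{A_j}|\tilde\omega|.
$$
The last integral is finite by Lemma \ref{blowup}. So Theorem \ref{gromov}
applies along a sequence $t_k\to1$, which we take to be the same for all $j$.

Project the limit to $M$. The spheres become constant by (i). We call the
non-constant components {\it limit discs}, and denote their union by $K_j$. By
Lemma \ref{corner}, a limit disc is smooth up to the boundary except at
finitely many corners. There is at least one limit disc. Otherwise
$\partial D^j_{t_k}$ would shrink to a point where $X$ has index $0$ or $-1$,
whereas a closed transversal encloses total index $1$.

Since the circles $\partial D^j_t$ are nested,
$\partial K_j=\overline{A_j}\setminus A_j$. This set is disjoint from the open
set $\bigcup U_t$. Along its totally real part, $A_j$ occupies exactly the
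side from which the trajectories arrive.

\subsection{Structure of the limit.}
Call two corners {\it linked} if they are joined in the limit tree by a node
or by constant components. Call the remaining corners {\it free}.

\begin{lemma}\label{structure}
\begin{itemize}
\item[(a)] Apart from their corners, the limit discs of all the fronts are
embedded and pairwise disjoint. They are disjoint from $\Gamma$. Each sector
at a hyperbolic point is occupied by at most one corner.
\item[(b)] The discs of $K_j$ are joined into a tree by pairs of linked
corners. Free corners occur only at positive points.
\end{itemize}
\end{lemma}

\begin{proof}
(a) No trajectory in $S_*$ contains the images of two different boundary
points of limit discs. Otherwise, since the boundaries are transverse to $X$,
we could move the trajectory slightly so that neither point is a node. By
uniform convergence the embedded curve $c_{t_k}$ would then meet it twice,
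contrary to \eqref{once}.

In particular, different boundary points have different images in $S_*$. Also,
two corners cannot occupy the same sector. Indeed, they would have boundary
arcs tangent to the same side of the sector. The linear part of $X$ is
transverse to that side, since $|X\psi|\ge c|z|^2$. So trajectories close to
$p$ would cross both arcs.

The map from the disjoint union of the open limit discs to $\Int M$ is proper,
so it is a branched covering of the normalization of its image. Near a totally
real boundary point the image is covered only once. Hence the covering has
degree one over every component, and (P) shows that the map is an embedding.
Again by (P), an intersection with a leaf of $\Gamma$ would persist for
$D^j_{t_k}$, which is impossible.

(b) By (a), non-constant components can be joined only at corners, and only
two at a time. This proves the first claim. Suppose that a free corner lies at
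a negative point $p$. The unstable curve of $p$ separates the two boundary
arcs of the corner in a small neighborhood of $p$. As the corner is free,
$c_{t_k}$ contains an arc in this neighborhood which follows both of them, and
so meets the unstable curve. The backward trajectory of the meeting point
stays in $U_{t_k}$ and tends to $p$. But $p\notin U_{t_k}$.
\end{proof}

\subsection{Straightening the corners.}
Let $D$ be a limit disc. Take a thin neighborhood of $D$ with its corners cut
off. At each corner use the coordinates $(\zeta,w)$ to glue in a neighborhood
of the graph of $F$ in $\C^2$. In the resulting almost complex manifold $D$
becomes a smooth embedded disc $\hat D$. By \eqref{flat}, its boundary lies on
a totally real surface made of a part of $S$ and pieces of $\R^2$.

\begin{lemma}\label{index}
The Maslov index of $\hat D$ is zero.
\end{lemma}

\begin{proof}
Let $D\subset K_j$. Near a hyperbolic point $K_j$ is a graph over a set in the
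$z$-plane, so there it is disjoint from its push-off along $Y$. Thus Lemma
\ref{structure} gives $D\cdot D'=0$ for every other disc $D'$ of $K_j$, and
also $D\cdot D^j=0$. The classes of the discs of $K_j$ add up to that of
$D^j$. Hence $D\cdot D=0$.

This number counts the zeros of the normal component of $Y$ along $D$. Near a
corner, that component is
$$
d\bigl(w-F(\zeta)\bigr)(Y)=\bigl(1+O(|z|^{\kappa-2})\bigr)\,dw(Y).
$$
So it extends continuously to $\hat D$, with a non-real value at the corner.
At the other boundary points it avoids the line $TS/T\partial D$, because $D$
is transverse to $\partial M$. The Maslov index is therefore twice the
algebraic number of its zeros.
\end{proof}

\begin{lemma}\label{annulus}
\begin{itemize}
\item[(a)] Each $K_j$ has a corner.
\item[(b)] Let $D^j$ be any front and $E$ a regular disc disjoint from it. If
their boundaries bound an annulus outside $\Int U$ without complex points,
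then $E$ belongs to the family $(D^j_t)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Otherwise $K_j$ is a single regular disc, by Lemmas \ref{structure} and
\ref{index}. The discs just behind it in its own family have boundaries in
$A_j$, so they belong to $(D^j_t)$ by Lemma \ref{touch}. Then $(D^j_t)$ is not
maximal.

(b) Otherwise $A_j$ stays in that annulus by Lemma \ref{touch}, which
contradicts (a).
\end{proof}

\section{Deformation of hyperbolic chains}

We call $K=\bigcup_{j\in I}K_j$ a {\it saturated tree} if every hyperbolic
point of $K$ carries two corners of $K$, and if the graph which has the discs
of $K$ as vertices and these points as edges is a tree.

\begin{proposition}\label{cross}
Let $K$ be a saturated tree. There is a sphere $S'\subset\partial M$,
arbitrarily $C^2$-close to $S$ and equal to $S$ outside arbitrarily small
neighborhoods of the hyperbolic points of $K$, with exactly one complex point
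in each of these neighborhoods, and with a partial filling
$\Gamma'\supset\Gamma$. The region $U'$ is obtained by attaching a connected
surface to $U$ along the circles $\partial D^j$, $j\in I$. The complex points
of this surface are the perturbed hyperbolic points of $K$.
\end{proposition}

\begin{proof}
{\it Step 1: one family for the whole tree.} By Lemma \ref{index}, each
straightened disc of $K$ is the member $t=0$ of a smooth family. Near a corner
in $\Pi^\pm$ this family has the form $w=F^\pm(\zeta,t)$. By reflection
$F^\pm$ is holomorphic in $\zeta$ near $0$. It is real for real $\zeta$, and
$\partial_tF^\pm(0,0)\ne0$. Since $K$ is a tree, we can reparametrize the
families one after another so that at each hyperbolic point
$$
F^+(0,t)=F^-(0,t)=:s(t).
$$
Near that point we use $s$ as the parameter, and we put $\mu=s'(0)\ne0$.

We now return to the coordinates $(z,w)$. Fix $\theta\in(\pi/8,\pi/4)$ such
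that the double sector $V=\{|\arg(\pm z)-\pi/2|\le\theta\}$ is strictly wider
than $\Pi^+\cup\Pi^-$. The substitution
$(z,w,s)=(\lambda z',\lambda^2w',\lambda^2s')$ turns the equation
$w=F^\pm(\zeta(z,w),s)$ into $w'=s'+O(\lambda^{\kappa-2})$. The remainder has
this size with all its derivatives for $|z'|$ near $1$ and
$|w'|\le|z'|^2/5$. So for small $z\in V$ and $|s|\le|z|^2/10$ the equation has
a solution $w=G(z,s)$, holomorphic in $z$, with
\begin{equation}\label{G}
|\partial_z^k\partial_s^l(G-s)|\le C_{kl}|z|^{\kappa-k-2l}.
\end{equation}
These graphs continue the discs slightly beyond $\partial M$. Together with
the parts of the discs away from the corners, they sweep out a Levi-flat
hypersurface $\Lambda_0$ transverse to $\partial M$. It meets $\partial M$
only along $S$. Indeed, $\rho(z,G(z,s))$ decreases in $s$, so at most one
point over a given $z$ lies on $\partial M$, and by \eqref{flat} that point is
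$(z,\psi(z))$.

\smallskip
{\it Step 2: the neck.} For small $\e>0$ put
$V_\e=V\cup\{|z|\le\e/2\}$ and
$$
\lambda=(|z|^2+\e^2)^{1/2},\qquad z_\e=i(z^4+\e^4)^{1/4},\qquad
\chi(z)=\frac1{1+e^{iz}} .
$$
On $V_\e$ we have $|\arg(z^4+\e^4)|\le4\theta<\pi$. Hence $z_\e$ is
holomorphic there, takes values in the upper half of $V$, and has modulus
comparable to $\lambda$. The function $\chi$ has its poles at the odd
multiples of $\pi$, and $\chi(z)+\chi(-z)=1$. At infinity it tends
exponentially to $1$ in the upper half of $V$ and to $0$ in the lower half.
Define
\begin{equation}\label{neck}
G_\e(z,s)=\chi(z/\e)\,G(z_\e,s)+\chi(-z/\e)\,G(-z_\e,s)
\end{equation}
for small $z\in V_\e$ and $|s|\le c\lambda^2$. We choose the constant $c>0$ so
small that this makes sense and that $\psi\ge3c\lambda^2$ on $\partial V_\e$.
The function $G_\e$ is holomorphic in $z$. The $k$-th derivatives of $z_\e$
and of $\chi(\pm z/\e)$ are $O(\lambda^{1-k})$ and $O(\lambda^{-k})$. So, with
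$\nu=\min(\kappa,3)>2$, the bounds \eqref{G} give
\begin{equation}\label{Ge}
|\nabla_z^k\partial_s^l(G_\e-s)|\le C\lambda^{\nu-k-2l},\qquad k+l\le3,
\end{equation}
uniformly in $\e$.

Fix a small $r>0$, with $Cr^{\nu-2}$ much smaller than $c$. By the
{\it balls} we mean the neighborhoods $\{|z|<3r\}$ of the hyperbolic points of
$K$; we take them disjoint from $\Gamma$. From now on $\e\to0$ with $r$ fixed.
For $r/2\le|z|\le r$ we have $G_\e-G=O(\e^4)$ with all derivatives. Using a
fixed cut-off function in this annulus, we get a function $\tilde G_\e$ equal
to $G_\e$ for $|z|\le r/2$ and to $G$ for $|z|\ge r$. The error
$\bar\partial\tilde G_\e$ is supported in the annulus, and is $O(\e^4)$ with
all derivatives.

\smallskip
{\it Step 3: correction of the error.} Near each hyperbolic point, $K$ is a
graph over two curvilinear sectors. Widen them inside $V\cap\{|z|<3r\}$ so
that they fill $V$ for $|z|\le2r$, add the disc $\{|z|\le r/4\}$, and round
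off the new corners outward. Since $K$ is a tree, this turns it into a smooth
closed disc $\Sigma$ with a complex structure, independent of $\e$.

The part of $\Sigma$ outside the sets $\{|z|<r/2\}$ lies in the leaf $t=0$ of
$\Lambda_0$. Parametrize the nearby leaves by smooth maps $u_t$ of this part,
with $u_t(z)=(z,G(z,s))$ for $|z|\le2r$. Since $S$ is transverse to the leaves
in $\Lambda_0$, we can arrange that $u_t(\partial\Sigma)$ avoids $\Int M$, and
lies on $S$ outside the balls. Choose tubular coordinates
$\Psi_t(\sigma,\eta)$ around $u_t$, smooth in $t$ and with fibers complex at
$\eta=0$, such that
$$
\begin{array}{ll}
\Psi_t(\sigma,\eta)=u_{t+\eta}(\sigma)&
\text{for real $\eta$, outside the sets $\{|z|<2r\}$},\\[2pt]
\Psi_t(z,\eta)=(z,G(z,s)+\mu\eta)&\text{for $|z|\le r$}.
\end{array}
$$
The two prescriptions can be interpolated because $\partial_tG$ is close to
$\mu$, by \eqref{G}.

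Let $P_t(\eta)=0$ be the equation of $J$-holomorphic graphs in these
coordinates. For $r/2\le|z|\le r$ we have $P_t=\bar\partial$, and we use this
formula to extend $P_t$ to all of $\Sigma$. Then $P_t(0)=0$. By (L), the
linearization of $P_0$ is invertible on the functions which are real on
$\partial\Sigma$ and vanish at a chosen boundary point. The implicit function
theorem therefore solves
$$
P_t(\eta)=-\mu^{-1}\bar\partial\tilde G_\e
$$
in this class for $|t|\le\delta$, with $\delta$ independent of $\e$. (The
right-hand side is zero outside the annuli.) The solution is smooth in
$(\sigma,t)$ by elliptic regularity, and it is $O(\e^4)$ in $C^3$.

Let $C_t$ be the graph of $H_\e=\tilde G_\e+\mu\eta$ over
$\{z\in V_\e:|z|\le r,\ |s|\le c\lambda^2\}$, continued by
$\Psi_t(\sigma,\eta(\sigma,t))$ outside the sets $\{|z|<r\}$. This is a
$J$-holomorphic curve. As $\e^4=o(\lambda^\nu)$, the function $H_\e$ satisfies
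\eqref{Ge} with the constant $2C$. In particular $\partial_sH_\e$ is close to
$1$. So the curves $C_t$ foliate a smooth embedded hypersurface $\Lambda_\e$,
which converges to $\Lambda_0$ in $C^3$ away from the hyperbolic points.

The edge of $\Lambda_\e$ that comes from $\partial V_\e$ and $\partial\Sigma$
avoids $\Int M$. For $|z|\le2r$ this holds because
$\rho=\psi-s+O(\lambda^\nu)>0$ on it. Elsewhere it holds because $\eta$ is
real on $\partial\Sigma$. For the same reason this edge lies on $S$ outside
the balls.

\smallskip
{\it Step 4: the new sphere.} By \eqref{rho}, the function
$\rho(z,H_\e(z,s))$ differs from $\psi(z)-s$ by a term which obeys bounds of
the form \eqref{Ge}. Implicit differentiation shows that for $|z|\le r$ the
surface $\Lambda_\e\cap\partial M$ is given by $s=s_\e(z)$, $\Im w=v_\e(z)$,
where
\begin{equation}\label{trace}
|\nabla^k(s_\e-\psi)|+|\nabla^kv_\e|\le C'\lambda^{\nu-k},\qquad k\le2 .
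\end{equation}
Elsewhere $\Lambda_\e$ is close to $\Lambda_0$, hence transverse to
$\partial M$, and a smooth extension across its edge adds no points of $M$.
Use the flow of $Y$ to identify a neighborhood of $S$ in $\partial M$ with a
product. Then all of $\Lambda_\e\cap\partial M$ is the graph of a smooth
function over a part of $S$. We still call this function $v_\e$; it vanishes
outside the balls. The parameter $t$ defines a function $T_\e$ on the same
part of $S$. Away from the hyperbolic points, $v_\e\to0$ and $T_\e\to T_0$ in
$C^2$.

Choose $c'<c/2$ such that in the balls $|s|\le2c'\lambda^2$ implies
$|t|<\delta$. Let $\Phi$ be a cut-off function equal to $1$ on $[-1,1]$ and
supported in $(-2,2)$. In the balls, multiply $v_\e$ and $s_\e-\psi$ by
$\Phi\bigl(s_\e/(c'\lambda^2)\bigr)$ and extend the products by zero. We keep
the same notation. The $k$-th derivatives of this factor are
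$O(\lambda^{-k})$, so \eqref{trace} persists with a new constant independent
of $\e$. Since $\nu>2$, it follows that $v_\e\to0$ in $C^2(S)$. We take $S'$
to be the graph of $v_\e$, and identify it with $S$.

In the same way $T_\e\to T_0$ in $C^2(N)$, where $N$ is a fixed thin
neighborhood of $\partial K$. Within $N$ the cut-off acts only very near the
hyperbolic points, and only where $|s_\e|\ge c'\lambda^2/2$. The zero set of
$T_0$ is $\partial K$. Its only critical points are the hyperbolic points, and
they are non-degenerate. The function $XT_0$ has no zeros on the totally real
part of $\partial K$, and has a fixed sign around each hyperbolic point.
Changing the sign of $t$ if necessary, we may assume that it is positive.

The characteristic field of $S'$ tends to $X$ in $C^1$. So $S'$ has exactly
one complex point in each ball. By \eqref{trace}, $T_\e$ has a critical point
at distance $O(\e^{\nu-1})$ from the center of the ball, with critical value
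$O(\e^\nu)$. There $S'$ is tangent to a curve $C_t$, so this is the complex
point.

\smallskip
{\it Step 5: attaching the new piece.} Choose $\tau$ with
$\e^\nu\ll\tau\ll\e^2$ and put
$$
W=M\cap\bigcup_{|t|\le\tau}C_t .
$$
For these $t$ the condition $|s|\le c\lambda^2$ holds automatically, so $C_t$
is a whole disc. It leaves $M$ only in the balls, where $M$ has a strictly
plurisubharmonic defining function. By the maximum principle, the components
of $C_t\cap\Int M$ are discs. Thus $W$ is a compact smooth hypersurface with
corners, foliated by discs. It is close to $K$, and hence disjoint from
$\Gamma$.

The set $W\cap\partial M$ is the band $\{|T_\e|\le\tau\}$ of $S'$. This band
contains all critical points of $T_\e$, and is therefore connected. Off these
points the leaves are transverse to $\partial M$, so $T_\e$ increases along
the characteristic field. The components of $C_{\pm\tau}\cap M$ move in
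families with non-vanishing normal velocity, so they are regular discs.

For a small fixed $\tau_0>0$, the set $\{-\tau_0\le T_0<0\}$ is a union of
half-open annuli. It is the side of $\partial K$ from which the trajectories
arrive, so it consists of one collar of the open end of each $A_j$, $j\in I$.
Moreover $T_\e$ is close to $T_0$ and has no critical value in
$[-\tau_0,-\tau]$. Hence the circles $\partial D^j$, $j\in I$, are joined
bijectively to the circles of $\{T_\e=-\tau\}$ by disjoint annuli without
complex points. By Lemma \ref{annulus}(b), applied to $S'$, each of these
annuli is filled by a family of regular discs which goes from $D^j$ to a leaf
of $W$.

Let $\Gamma'$ be the union of $\Gamma$, $W$ and these families. A front has
intersection index zero with every leaf of $\Gamma\cup W$, so by (P) all
leaves of $\Gamma'$ are disjoint. The pieces fit together smoothly because the
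family through a regular disc is unique. Thus $\Gamma'$ is a partial filling.
Its new fronts are the components of $C_\tau\cap M$.
\end{proof}

\section{Filling the sphere}

We can now prove Theorem \ref{main}. Let $e_+$ and $e_-$ be the numbers of
sources and sinks, and $h_+$ and $h_-$ the numbers of positive and negative
hyperbolic points. By the Poincar\'e--Hopf theorem,
$(e_+-h_+)+(e_--h_-)=2$. Reversing the area form changes $X$ into $-X$ and
exchanges the two terms, so we may assume that $e_+>h_+$. By (B), small
families of discs at the sources form a partial filling with the following
property:
\begin{itemize}
\item[($*$)] The hyperbolic points outside $U$ are good, and the number of
positive ones among them is less than the number of components of $U$.
\end{itemize}
We show that a partial filling which satisfies ($*$) and has $U\ne S$ can be
enlarged, keeping ($*$), so as to contain at least one more complex point.

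\smallskip
{\it Case 1: some $\overline{A_j}$ contains an elliptic point.} This point is
a sink. The circles $\partial D^j_t$ meet the boundary of a small disc given
by (B), and such a disc is zero in $H_2(M,S)$. By Lemma \ref{touch} the two
families coincide. We add the family $(D^j_t)$ and the sink to $\Gamma$. This
does not affect ($*$).

\smallskip
{\it Case 2: no $\overline{A_j}$ contains an elliptic point.} Then Section 4
applies to all fronts. Form a graph whose vertices are the fronts. A
hyperbolic point with two free corners gives an edge, possibly a loop, between
the corresponding fronts. A point with just one free corner gives a loose end.
By Lemma \ref{structure}, all these points are positive. Every component of
$U$ has a front, so by ($*$) there are more vertices than edges and loose ends
together. The same inequality then holds in some connected component of the
graph. That component is a tree without loose ends; let $I$ be its set of
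vertices.

By Lemma \ref{structure}, $K=\bigcup_{j\in I}K_j$ is a saturated tree. It
contains a hyperbolic point by Lemma \ref{annulus}(a). Apply Proposition
\ref{cross}. The number of components of $U$ drops by at most $|I|-1$, and at
least $|I|-1$ positive hyperbolic points enter $U$. Near the remaining complex
points the sphere is unchanged. So ($*$) is preserved.

\smallskip
There are finitely many complex points, so the process ends with $U$ equal to
the whole sphere. The sphere has been perturbed once near each hyperbolic
point, and nowhere else. The last partial filling has no fronts, and it is the
required hypersurface. \qed

\section{Concluding remarks}

{\bf 1.} For strictly pseudoconvex domains in $\C^2$ the theorem is due to
Bedford and Klingenberg \cite{BK}. N.~Kruzhilin \cite{Kr} treated general
hyperbolic points in that setting. The almost complex case was announced by
Y.~Eliashberg \cite{El} and studied by R.~Hind \cite{Hi}. The shape of a disc
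at a hyperbolic point, the notion of a saturated chain, and the idea of
finding one by counting come from \cite{BK}. The use of the characteristic
foliation goes back to \cite{El}; R.~Ye \cite{Ye} used it to exclude boundary
bubbles. Lemmas \ref{hopf} and \ref{touch} are known in various forms; see
\cite{GS1,Ye}.

{\bf 2.} The proof in \cite{GS2} describes hyperbolic discs by means of a
finite reflection group, the extension of analytic sets and Puiseux series. It
then establishes the convergence of discs and their continuity up to the
boundary by separate arguments. Lemmas \ref{blowup} and \ref{corner} replace
all of this. To pass a hyperbolic point, \cite{GS2} distinguishes two kinds of
approach, perturbs $J$, and finally takes a limit of fillings. Proposition
\ref{cross} needs none of these steps, and gives the smoothness of $\Gamma$
directly. We also need no index formula for complex points other than the
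Poincar\'e--Hopf theorem, and no assumption on the value of $c_1(M)$ on $S$.

{\bf 3.} The function $a$ comes from the double covering associated with a
quadric by J.~Moser and S.~Webster \cite{MW}, which also appears in \cite{BK}.
B.~Guilfoyle and W.~Klingenberg \cite{GK} recently resolved {\it elliptic}
points by this covering followed by a blow-up. Our resolution uses no
covering, so global discs lift to it. Steps 2 and 3 of Proposition \ref{cross}
follow the familiar scheme of a Mergelyan approximation corrected by a
$\bar\partial$-problem \cite{Fo}, with the approximation made explicit.

{\bf 4.} Finally, $\Gamma$ is smooth at the elliptic points too. For
integrable $J$ this is due to C.~Kenig and S.~Webster \cite{KW}. In general it
follows from the dilations of \cite{ST}, as we now show. Choose coordinates in
which $\{w=0\}$ is a $J$-curve tangent to $S$ at the point, with $J$ standard
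along it. After a change $(z,w)\mapsto(c_1z,c_2w+c_3z^2)$, the sphere is
$w=q(z)+O(|z|^3)$ with $q$ positive definite. The pull-backs of $J$ and $S$ by
$(z,w)\mapsto(\lambda z,\lambda^2w)$ are smooth in $\lambda$ and have
polynomial Taylor coefficients at $\lambda=0$, where they become the standard
structure and $\{w=q\}$. By (L), the discs $\{w=u,\ q\le u\}$ with $u$ near
$1$ persist for small $\lambda$. They sweep out a graph
$\Im w=h(z,u,\lambda)$, $u=\Re w$, which is smooth up to the boundary and up
to $\lambda=0$. Small discs attached to $\partial M$ lie in $M$
\cite[Proposition 2.6]{GS1}, so by Lemma \ref{touch} this graph is the dilated
$\Gamma$.

Expand $h\sim\sum_{k\ge1}\lambda^kh_k$. If $z$ has weight $1$ and $u$ has
weight $2$, then $h_k$ is homogeneous of weight $k+2$. Suppose that the
earlier terms are polynomials. Then Levi-flatness and the boundary condition
prescribe $\Delta_zh_k$ and $h_k(z,q(z))$ as polynomials. On polynomials of
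weight $k$ the map $g\mapsto\Delta_z((u-q)g)$ is injective by the maximum
principle, hence bijective. So this Dirichlet problem has a polynomial
solution, which must be $h_k$. Undoing the dilation, we see that $\Gamma$ is
the graph of a function which agrees with polynomials to every order at the
elliptic point, together with all its derivatives. This function is therefore
smooth.

\end{document}
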